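# A short proof of convergence of the heat-content scheme for the Muskat problem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs, Kim and Mészáros showed that a Wasserstein minimizing movements scheme for the heat content converges, under an energy convergence assumption, to a weak solution of the Muskat problem with surface tension. We give a short proof based on weak compactness and one lower semicontinuity inequality at a fixed time. Without the assumption, the proof bounds the error in the weak formulation by the energy lost in the limit. The original theorem also asserts that the discrete solutions are characteristic functions. We show that this assertion is false and prove a quantitative replacement.

## 1. Setting and results

Let $\Omega\subset\mathbb R^d$ be bounded, open and convex, with smooth boundary and $|\Omega|=2$. Let $\sigma,b_1,b_2>0$, and let $\Phi_1,\Phi_2$ be Lipschitz on $\Omega$. Let $\mathcal A$ be the set of pairs $\rho=(\rho_1,\rho_2)$ of probability densities with $\rho_1+\rho_2=\chi_\Omega$. It is weakly compact in $L^2$. We call $\rho\in\mathcal A$ a *partition* if $\rho_1\rho_2=0$ a.e.

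Let $G$ be the standard Gaussian density and write $h=\sqrt\varepsilon$. The heat content is
$$
H_h(\rho)=\iint K_h(x-y)\rho_1(x)\rho_2(y)\,dx\,dy,\qquad K_h(x)=\sigma\sqrt{2\pi}\,h^{-d-1}G(x/h).
$$
For a partition of finite perimeter, put $\nu=D\rho_1/|D\rho_1|$ and
$$
P(\rho)=\sigma|D\rho_1|(\Omega),\qquad S(\rho;\xi)=-\sigma\int_\Omega(\operatorname{div}\xi+\nu\cdot\nabla\xi\,\nu)\,d|D\rho_1|.
$$

Starting from a partition $\rho^0$ of finite perimeter, the scheme of [JKM] chooses
$$
\rho^n\in\operatorname*{argmin}_{\rho\in\mathcal A}\Big\{H_h(\rho)+\sum_i\Big(\int\Phi_i\rho_i+\frac{b_i}{2\tau}W_2^2(\rho_i,\rho_i^{n-1})\Big)\Big\}.\tag{1}
$$
Let $Y_i^n$ be the optimal map from $\rho_i^n$ to $\rho_i^{n-1}$, and set $v_i^n(x)=(x-Y_i^n(x))/\tau$. The pressure $p^n$ is the Lagrange multiplier of the incompressibility constraint. It is determined up to a constant by
$$
-\nabla p^n=\sum_i\rho_i^n(b_iv_i^n+\nabla\Phi_i)+\rho_1^n\,\nabla K_h*\rho_2^n+\rho_2^n\,\nabla K_h*\rho_1^n.\tag{2}
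$$
This is the sum of the two optimality conditions in [JKM, Lemma 2.4], weighted by $\rho_i^n$.

The interpolations $\rho^{h,\tau},v^{h,\tau},p^{h,\tau}$ equal the $n$-th iterates on $((n-1)\tau,n\tau]$, and $\rho^{h,\tau}(0)=\rho^0$. A superscript $k$ abbreviates $(h_k,\tau_k)$. A *test field* is a field $\xi\in C^\infty([0,T]\times\overline\Omega;\mathbb R^d)$ tangent to $\partial\Omega$. We write $C^1=C^1(\overline\Omega;\mathbb R^d)$.

**Theorem 1.** *Fix $T>0$ and $0<\alpha<1$.*

**(a)** *For all $h,\tau>0$, minimizers in (1) exist, and each has a Lipschitz pressure satisfying (2). With $C$ independent of $h,\tau,t$, the sets $A_t^{h,\tau}=\{\rho_1^{h,\tau}(t)>1/2\}$ satisfy*
$$\|\rho_1^{h,\tau}(t)-\chi_{A_t^{h,\tau}}\|_{L^1}\le Ch.$$

*Every sequence $(h_k,\tau_k)\to(0,0)$, with any choice of minimizers, has a subsequence along which the following hold for all $T'\in(0,T]$.*

**(b)** *$\rho^k(t)\to\rho(t)$ in $L^1(\Omega)$ for every $t$, and $\rho^k\to\rho$ in $L^1((0,T)\times\Omega)$. Each $\rho(t)$ is a partition, $\sup_tP(\rho(t))<\infty$, $\rho(0)=\rho^0$, and $\rho_i\in AC^2([0,T];\mathscr P(\Omega))$. There are $v_i\in L^2((0,T)\times\Omega;\mathbb R^d)$ such that*
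$$
\int_0^{T'}\!\!\int_\Omega\rho_i(\partial_t\psi+v_i\cdot\nabla\psi)=\Big[\int_\Omega\rho_i\psi\Big]_0^{T'}\qquad\text{for all }\psi\in C^\infty([0,T]\times\overline\Omega).\tag{3}
$$

**(c)** *There is $p\in L^2(0,T;(C^{0,\alpha}(\overline\Omega))^*)$ such that $\nabla p^k$ converges weakly-$*$ in $L^2(0,T;(C^1)^*)$ to $\nabla p$. Precisely, the limit $F$ satisfies, for every test field,*
$$
\int_0^{T'}\langle F,\xi\rangle\,dt=-\int_0^{T'}\langle p,\operatorname{div}\xi\rangle\,dt.\tag{4}
$$

**(d)** *Define the lost energy and the residual by*
$$
\mathcal D=\liminf_k\int_0^TH_{h_k}(\rho^k)\,dt-\int_0^TP(\rho)\,dt,
$$
$$
\mathcal R(\xi)=\int_0^{T'}\Big(\sum_i\int_\Omega\rho_i(b_iv_i+\nabla\Phi_i)\cdot\xi-\langle p,\operatorname{div}\xi\rangle+S(\rho;\xi)\Big)dt.
$$
*Then $\mathcal D\ge0$, and every test field satisfies*
$$
|\mathcal R(\xi)|\le2^{d+1}\|\nabla\xi\|_\infty\,\mathcal D.\tag{5}
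$$
*In particular, under the energy convergence assumption $\int_0^TH_{h_k}(\rho^k)\to\int_0^TP(\rho)$, we have $\mathcal R=0$. Together with (3), this says that $(\rho_i,v_i,p)$ is a weak solution of the Muskat problem with surface tension.*

### Relation to the original statement

The main theorem of [JKM], Theorem 1.1 there, has four assertions. Parts (b), (c) and (d) contain the last three in full, with no added hypothesis and no relation between $\varepsilon$ and $\tau$.

The first assertion says that every $\rho^n$ is a partition. **We do not prove it, because it is false.** It fails even for fixed data and arbitrarily small $\varepsilon,\tau$. Part (a) is its replacement.

**Theorem 2.** *Let $d\ge2$, let $\Omega$ be a ball, and take $b_1=b_2=1$ and $\Phi_1=\Phi_2=0$. There is a partition $\rho^0$ of finite perimeter with the following property. For every $\sigma,\varepsilon>0$ and all sufficiently small $\tau$, the first iterate $\rho^1$ is unique, and $1/3\le\rho_1^1\le2/3$ on a nonempty open set.*

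The proof of [JKM, Proposition 2.3] perturbs optimal plans in both directions by an absolutely continuous signed measure on $\Omega\times\Omega$. Optimal plans are concentrated on graphs, so the perturbed plans are not nonnegative.

Three smaller points concern the reading of [JKM].

* **Variance.** We use the heat kernel of variance $\varepsilon$, as in the introduction of [JKM]. The formula in Section 2.1 there has variance $2\varepsilon$, which would replace $\sigma$ by $\sqrt2\sigma$ in the limit.
* **Sign.** The surface term in [JKM, Definition 3.1] is printed as $-S$. A sign is lost in the Taylor expansion in the proof of Proposition A.1 there. For divergence-free $\xi$, our $S$ equals $\sigma\int(\operatorname{div}\xi-\nu\cdot\nabla\xi\,\nu)\,d|D\rho_1|$. This is the first variation of $P$, as Darcy's law requires.
* **Duality.** As usual, $L^2(0,T;(C^1)^*)$ means the space of weakly-$*$ measurable maps with square integrable norm. It is the dual of $L^2(0,T;C^1)$ [FL, Chapter 2].

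### Previous proofs and what is new

The only earlier proof for this scheme that I know is that of [JKM]. Besides the partition claim, it uses Kantorovich potentials, geodesic interpolations, and the Rossi–Savaré version of the Aubin–Lions lemma applied to smoothed densities. Its surface term requires several lemmas of Laux and Otto [LO1] and a separate computation of the limit for fixed sets.

Shorter arguments exist for related problems.

* For thresholding on the torus, Laux and Otto [LO2] obtain compactness from moduli of continuity in space and time. They then prove tightness of the energy measures in $(z,t,x)$ and identify their limits.
* For the one-phase flow of the exact perimeter, Chambolle and Laux [CL] use an interpolation inequality, the Riesz–Kolmogorov theorem and Reshetnyak's continuity theorem.
* For a kernel defined by an elliptic equation, Kim, Mellet and Wu [KMW] treat the first variation by PDE methods.

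Our proof makes two simplifications.

1. **No strong compactness theorem is needed.** A weak limit with bounded heat content is a partition, and weak convergence to a partition is automatically strong.
2. **One inequality handles the surface term.** The heat content plus a small multiple of its first variation satisfies a liminf inequality. Fatou's lemma and the substitution $\xi\to-\xi$ then give (5). No limiting energy measure, tightness argument, Reshetnyak theorem or $\Gamma$-convergence theorem is used.

To my knowledge, estimate (5) and Theorem 2 are also new.

Several ideas are borrowed, and are reproved below. Lemma 3(i) is due to Esedoḡlu and Otto [EO]. Its use at the doubled scale to absorb polynomial weights appears in [LO2]. That paper also uses the classical principle that local lower bounds and convergence of the total energy force local convergence. The inner variations and the Taylor expansion in Section 3 follow [JKO] and [CL], and the Neumann problem for the pressure follows [JKM]. Theorem 2 is modelled on the mixing zones found by Otto [O] without surface tension.

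Apart from basic functional analysis, we use the following standard facts.

* An optimal map for $W_2$ exists when the source is absolutely continuous, and $W_2$ metrizes weak convergence of probability measures on $\overline\Omega$ [S].
* Each $u\in BV(\Omega)$ is an $L^1$ limit of smooth $u_j$ with $\int_\Omega|\nabla u_j|\to|Du|(\Omega)$ [AFP, Theorem 3.9].
* An $L^2$ field orthogonal to all divergence-free fields in $C_c^\infty(\Omega;\mathbb R^d)$ is the gradient of an $H^1$ function [T, Chapter I].
* For $\varphi\in C^{0,\alpha}(\overline\Omega)$ with mean $\bar\varphi$, the problem $\Delta u=\varphi-\bar\varphi$, $\partial_nu=0$ has a unique mean-zero solution, and $\|u\|_{C^{2,\alpha}}\le C\|\varphi\|_{C^{0,\alpha}}$ [N].

Sections 2 and 3 prove Theorem 1. Section 4, which is independent of them, proves Theorem 2.

## 2. The heat content at a fixed time

For $\rho\in\mathcal A$, put
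$$M(x,y)=\rho_1(x)\rho_2(y)+\rho_2(x)\rho_1(y).$$
This vanishes unless $x,y\in\Omega$. In that case it is the probability that two independent labels in $\{1,2\}$, with laws $\rho(x)$ and $\rho(y)$, differ. Hence
$$
|\rho_1(x)-\rho_1(y)|\le M(x,y)\le M(x,x')+M(x',y)\qquad(x,x',y\in\Omega).\tag{6}
$$
For $\xi\in C^1$, the first variation of the heat content is
$$
S_h(\rho;\xi)=\int\xi\cdot(\rho_1\nabla K_h*\rho_2+\rho_2\nabla K_h*\rho_1)=\frac12\iint M(x,y)\,\nabla K_h(x-y)\cdot(\xi(x)-\xi(y))\,dx\,dy.
$$
Set $c=\sigma\sqrt{\pi/2}$ and
$$
e_h(x,z)=\frac ch\,M(x,x+hz),\qquad q_h(x,z)=z\cdot\frac{\xi(x+hz)-\xi(x)}h,
$$
with $q_h=0$ unless $x,x+hz\in\Omega$. Convexity of $\Omega$ gives $|q_h|\le\|\nabla\xi\|_\infty|z|^2$. Since $\nabla G=-zG$, the substitution $y=x+hz$ yields
$$
H_h=\iint G(z)\,e_h\,dx\,dz,\qquad S_h=-\iint G(z)\,q_he_h\,dx\,dz.\tag{7}
$$
Finally, put $\widetilde G(z)=2^{-d-1}G(z/2)$. Rescaling $z$, and using $s\exp(-3s/8)\le 8/(3\mathrm e)<1$, we get
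$$
H_{2h}=\iint\widetilde G(z)\,e_h\,dx\,dz,\qquad|z|^2G(z)<2^{d+1}\widetilde G(z).\tag{8}
$$

**Lemma 3.** *For $\rho\in\mathcal A$, with $C$ depending only on $\Omega$ and $\sigma$:*

* (i) *$H_{nh}(\rho)\le H_h(\rho)$ for every integer $n\ge1$.*
* (ii) *$\int\rho_1\rho_2\le Ch\,H_h(\rho)$ for $h\le1$.*
* (iii) *$H_h(\rho)\le CP(\rho)$ if $\rho$ is a partition of finite perimeter.*
* (iv) *$|S_h(\rho;\xi)|\le2^{d+1}\|\nabla\xi\|_\infty H_h(\rho)$.*

*Proof.* (i) By convexity and (6),
$$M(x,x+nhz)\le\sum_{j=0}^{n-1}M(x+jhz,\,x+(j+1)hz).$$
Integrate against $G(z)\,dx\,dz$.

(ii) Let $x\in\Omega$ and $z\in\Omega-x$. Then $x+hz\in\Omega$, so (6) gives
$$\rho_1(x)\rho_2(x)=\tfrac12M(x,x)\le M(x,x+hz).$$
Integrate, and use $\inf_{x\in\Omega}\int_{\Omega-x}G>0$.

(iii) Here $M(x,y)=|\rho_1(x)-\rho_1(y)|$ on $\Omega\times\Omega$. For $u\in BV(\Omega)$,
$$\int_{\Omega\cap(\Omega-hz)}|u(x+hz)-u(x)|\,dx\le h|z|\,|Du|(\Omega).$$
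This follows for smooth $u$ by integrating along segments, and in general by approximation. Apply it to $u=\rho_1$ in (7).

(iv) By (7) and (8), $|S_h|\le2^{d+1}\|\nabla\xi\|_\infty H_{2h}$. Apply (i). ∎

**Proposition 4.** *Let $h_k\to0$ and $\rho^k\rightharpoonup\rho$ in $\mathcal A$, with $H_{h_k}(\rho^k)\le C_0$. Then $\rho$ is a partition of finite perimeter and $\rho^k\to\rho$ in $L^1$. If $\xi\in C^1$ and $\|\nabla\xi\|_\infty\le2^{-d-1}$, then*
$$
\liminf_k\big(H_{h_k}(\rho^k)+S_{h_k}(\rho^k;\xi)\big)\ge P(\rho)+S(\rho;\xi).\tag{9}
$$

*Proof.* **Strong convergence.** Fix $r\in(0,1]$ and choose integers $n_k$ with $n_kh_k\to r$. Then $K_{n_kh_k}\to K_r$ uniformly, and $\rho_1^k\otimes\rho_2^k\rightharpoonup\rho_1\otimes\rho_2$. By Lemma 3(i),
$$H_r(\rho)=\lim_kH_{n_kh_k}(\rho^k)\le C_0.$$
Letting $r\to0$ in Lemma 3(ii) shows that $\rho$ is a partition. Therefore
$$\int|\rho_1^k-\rho_1|=\int(\rho_1^k\rho_2+\rho_2^k\rho_1)\longrightarrow2\int\rho_1\rho_2=0.$$

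**Finite perimeter.** Let $e_k$ be the function $e_{h_k}$ associated with $\rho^k$. For fixed $z$ and $\zeta\in C_c^1(\Omega)$, the first inequality in (6) gives
$$
c\int\rho_1\,z\cdot\nabla\zeta=\lim_k\,c\int\zeta(x)\,\frac{\rho_1^k(x)-\rho_1^k(x+h_kz)}{h_k}\,dx\le\liminf_k\int|\zeta(x)|\,e_k(x,z)\,dx.\tag{10}
$$
By (7) and Fatou's lemma, $\liminf_k\int e_k(x,z)\,dx<\infty$ for a.e. $z$. Applying (10) to a basis of such vectors $z$ shows that $\rho_1\in BV(\Omega)$.

**The inequality.** By Lemma 3(i), (7) and (8),
$$
H_{h_k}(\rho^k)+S_{h_k}(\rho^k;\xi)\ge\iint w_ke_k\,dx\,dz,\qquad w_k=\widetilde G-Gq_{h_k}\ge0.
$$
For fixed $z$, the weights $w_k(\cdot,z)$ converge locally uniformly in $\Omega$ to the continuous positive function
$$w(x,z)=\widetilde G(z)-G(z)\,z\cdot\nabla\xi(x)z.$$
So any $\zeta\in C_c^1(\Omega)$ with $|\zeta|<w(\cdot,z)$ satisfies $|\zeta|\le w_k(\cdot,z)$ for large $k$. Taking the supremum over these $\zeta$ in (10) gives
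$$
\liminf_k\int w_ke_k\,dx\ge c\int_\Omega w\,|z\cdot\nu|\,d|D\rho_1|.
$$
Integrate in $z$ and apply Fatou's lemma. This gives (9), because for every unit vector $\nu$
$$
c\int\widetilde G\,|z\cdot\nu|\,dz=\sigma,\qquad c\int G\,|z\cdot\nu|\,z\otimes z\,dz=\sigma(I+\nu\otimes\nu).
$$
To check these identities, rotate $\nu$ to the first axis and use $\int|z_1|G=\sqrt{2/\pi}$ and $\int|z_1|^3G=2\sqrt{2/\pi}$. ∎

## 3. Proof of Theorem 1

### (a) The discrete scheme

The functional in (1) is weakly continuous on $\mathcal A$, so minimizers exist. Put
$$g^{h,\tau}(t)^2=\sum_i\int\rho_i^{h,\tau}|v_i^{h,\tau}|^2\,dx.$$
Compare $\rho^n$ with $\rho^{n-1}$ in (1) and sum over $n$. The potentials are bounded and $H_h(\rho^0)\le CP(\rho^0)$, so
$$
\sup_tH_h(\rho^{h,\tau}(t))+\int_0^\infty(g^{h,\tau})^2\,dt\le C.\tag{11}
$$
Since $|\rho_1-\chi_{\{\rho_1>1/2\}}|\le2\rho_1\rho_2$, Lemma 3(ii) gives the estimate in (a) for $h\le1$. For $h>1$ it is trivial.

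Let $X_s$ be the flow of a divergence-free field $\xi\in C_c^\infty(\Omega;\mathbb R^d)$. Then $(X_s)_\#\rho^n\in\mathcal A$. The value of the functional in (1) at this competitor is at most
$$
\iint K_h(X_sx-X_sy)\rho_1^n(x)\rho_2^n(y)\,dx\,dy+\sum_i\int\Big(\Phi_i\circ X_s+\frac{b_i}{2\tau}|X_s-Y_i^n|^2\Big)\rho_i^n,
$$
with equality at $s=0$. This expression is therefore minimal at $s=0$. It is differentiable there, by Rademacher's theorem and dominated convergence, and its derivative is the right side of (2) integrated against $\xi$.

The right side of (2) is thus a bounded field orthogonal to all such $\xi$. Hence it is the gradient of a Lipschitz function, which we call $-p^n$.

### (b) The densities

By (11), along a subsequence,
$$m_i^k:=\rho_i^kv_i^k\rightharpoonup v_i\ \text{ in }L^2((0,\infty)\times\Omega),\qquad g^k\rightharpoonup g\ \text{ in }L^2(0,\infty).$$
For $\varphi\in C^2(\overline\Omega)$, Taylor's formula gives
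$$
\int\varphi\,(\rho_i^n-\rho_i^{n-1})=\int\big(\varphi(x)-\varphi(x-\tau v_i^n)\big)\rho_i^n=\tau\int\nabla\varphi\cdot v_i^n\rho_i^n+O\Big(\tau^2\int|v_i^n|^2\rho_i^n\Big).
$$
Sum up to the time $t_k=\tau_k\lceil t/\tau_k\rceil$. By (11) the errors total $O(\tau_k)$, so
$$
\int\varphi\,(\rho_i^k(t)-\rho_i^0)=\int_0^{t_k}\!\!\int\nabla\varphi\cdot m_i^k+O(\tau_k).
$$
The right side converges. Hence, for every $t$, the pair $\rho^k(t)$ converges weakly to some $\rho(t)\in\mathcal A$, and
$$
\int\varphi\,(\rho_i(t)-\rho_i^0)=\int_0^t\!\!\int\nabla\varphi\cdot v_i.\tag{12}
$$
By Proposition 4 with $\xi=0$, the convergence is strong and $\rho(t)$ is a partition with $P(\rho(t))\le C$. Dominated convergence gives convergence in $L^1((0,T)\times\Omega)$.

For $s<t$, the triangle inequality gives $W_2(\rho_i^k(s),\rho_i^k(t))\le\int_{s_k}^{t_k}g^k$. In the limit, $W_2(\rho_i(s),\rho_i(t))\le\int_s^tg$, so $\rho_i\in AC^2$.

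For $j\ne i$, Cauchy–Schwarz and (11) give
$$\int_0^T\!\!\int\rho_j|m_i^k|\le C\Big(\int_0^T\!\!\int\rho_j\rho_i^k\Big)^{1/2}\longrightarrow0.$$
Thus $v_i=\rho_iv_i$. To obtain (3), apply (12) with $\varphi=\partial_t\psi(t,\cdot)$, integrate over $t\in(0,T')$ using Fubini's theorem, and apply (12) once more with $\varphi=\psi(T',\cdot)$.

### (c) The pressure

By (2), Lemma 3(iv) and (11),
$$\|\nabla p^k(t)\|_{(C^1)^*}\le C(1+g^k(t)).$$
Since $L^2(0,T;C^1)$ is separable, a further subsequence of $\nabla p^k$ has a weak-$*$ limit $F$.

For $\varphi\in C^{0,\alpha}(\overline\Omega)$, let $N\varphi=\nabla u$, where $\Delta u=\varphi-\bar\varphi$ and $\partial_nu=0$. The operator $N$ is bounded into $C^{1,\alpha}$, hence compact into $C^1$. Define
$$p(t)=-N^*F(t).$$
The adjoint $N^*$ is weak-$*$-to-norm continuous on bounded sets. So $p$ is strongly measurable and belongs to $L^2(0,T;(C^{0,\alpha})^*)$.

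For a test field $\xi$, the field $\xi-N\operatorname{div}\xi$ is divergence-free and tangent to $\partial\Omega$. Its pairing with $\nabla p^k(t)$ therefore vanishes. Integrating over $(0,T')$ and passing to the limit gives (4).

### (d) The weak formulation

By homogeneity, it suffices to prove $|\mathcal R(\xi)|\le\mathcal D$ when $\|\nabla\xi\|_\infty\le2^{-d-1}$. Replace $\xi$ by $0$ for $t>T'$, and test (2) with it. By (b) and (c), all terms other than the surface term converge. So the surface term converges too, and
$$
\mathcal R(\xi)=\int_0^TS(\rho;\xi)\,dt-\lim_k\int_0^TS_{h_k}(\rho^k;\xi)\,dt.
$$
By Lemma 3(iv), $H_{h_k}+S_{h_k}\ge0$. Fatou's lemma in time and (9) give
$$
\liminf_k\int_0^T\big(H_{h_k}(\rho^k)+S_{h_k}(\rho^k;\xi)\big)\,dt\ge\int_0^T\big(P(\rho)+S(\rho;\xi)\big)\,dt.
$$
This says exactly that $\mathcal R(\xi)\le\mathcal D$. Replacing $\xi$ by $-\xi$ completes the proof. ∎

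## 4. The discrete phases can mix: proof of Theorem 2

For fixed $\varepsilon$, the heat content exerts a smooth force. On a family of thin concentric shells, this force makes every second interface unstable. We show that a mixing zone opens at each unstable interface.

Let $a_n=2^{-n}a_0$, where $|B_{a_0}|=1+2^{-d}$, and let $\Omega=B_R$ have volume $2$. Define
$$
A=\bigcup_{n\ge0}\{a_{2n+1}<|x|<a_{2n}\},\qquad\rho^0=(\chi_A,\chi_{\Omega\setminus A}).
$$
Then $|A|=1$, and $A$ has finite perimeter because $d\ge2$. Phase 1 lies just inside the sphere of radius $a_n$ exactly when $n$ is even.

Write $K=K_h$ and $\Lambda=\|D^2K\|_\infty$. We identify radial functions with their profiles in $r=|x|$. Constants in $O(\cdot)$ depend only on $d,\sigma,\varepsilon$, and $\tau$ is small in terms of these.

**Step 1: Linearization.** Let $J$ be the functional in (1) for $n=1$. Let $\bar\rho$ minimize $J$ among the *radial* elements of $\mathcal A$. Put
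$$
V=K*(\bar\rho_2-\bar\rho_1),\qquad L(\rho)=\int V\rho_1+\frac1{2\tau}\sum_lW_2^2(\rho_l,\rho_l^0).
$$
For any $\rho\in\mathcal A$, with $u=\rho_1-\bar\rho_1$, expanding the heat content gives
$$
J(\rho)-J(\bar\rho)=L(\rho)-L(\bar\rho)-\int u\,K*u,\qquad 0\le\int u\,K*u\le\Lambda W_2^2(\rho_1,\bar\rho_1).\tag{13}
$$
The lower bound holds because $K$ has positive Fourier transform. For the upper bound, integrate
$$K(x-x')-K(x-y')-K(y-x')+K(y-y')\le\Lambda|x-y|\,|x'-y'|$$
against two copies of an optimal plan between $\rho_1$ and $\bar\rho_1$.

The function $V$ is radial, with $V'(0)=0$ and $|V''|\le2\Lambda$. Call $a_n$ *stable* if $(-1)^nV'(a_n)\ge0$, and *unstable* otherwise. Fix $0\le\eta\in C_c^\infty((3/4,5/4))$ with $\eta(1)=1$, and set
$$
\psi(r)=\sum_{a_n\text{ stable}}V'(a_n)(r-a_n)\,\eta(r/a_n),\qquad f=\tau(V-\psi)'.
$$
Then $\psi\le0$ on $A$ and $\psi\ge0$ on $\Omega\setminus A$. The summands have disjoint supports and $|V'(a_n)|\le2\Lambda a_n$, so $f(r)=O(\tau r)$ and $f'=O(\tau)$. At stable radii $f(a_n)=0$, and at unstable radii $(-1)^nf(a_n)<0$.

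**Step 2: A candidate.** We construct a radial $\hat\rho\in\mathcal A$ and Lipschitz functions $\theta_1,\theta_2$ on $[0,R]$ such that
$$
\theta_l(0)=0,\qquad\theta_l'\ge\tfrac13,\qquad\theta_1-\theta_2=f,\qquad(\Theta_l)_\#\hat\rho_l=\rho_l^0,\tag{14}
$$
where $\Theta_l(x)=\theta_l(|x|)\,x/|x|$.

Let $a=a_n$ be unstable, with inner phase $i$ and outer phase $j$. Put $\gamma=(-1)^{n+1}f$, so that $\gamma(a)>0$. Define $r_-<a<r_+$ by
$$r_-+\gamma(r_-)=a=r_+-\gamma(r_+).$$
Then $r_\pm=a(1+O(\tau))$. So the *zones* $[r_-,r_+]$ are pairwise disjoint, lie in $(0,R)$, and avoid the stable radii and the support of $\psi$.

On such a zone, let $\theta_i,\theta_j$ be the unique positive solution of
$$
\theta_j-\theta_i=\gamma(r),\qquad\theta_i^d+\theta_j^d=r^d+a^d.
$$
Both equal $a(1+O(\tau))$. Differentiating the two equations gives $\theta_i',\theta_j'=\frac12+O(\tau)$. It also shows that the densities
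$$\hat\rho_l=(\theta_l/r)^{d-1}\theta_l'=\tfrac12+O(\tau)$$
sum to $1$. The function $\theta_i$ maps the zone onto $[r_-,a]$, and $\theta_j$ maps it onto $[a,r_+]$. By a change of variables, $\Theta_l$ carries $\hat\rho_l$ on the zone to $\rho_l^0$ on the zone.

Outside the zones, put $\hat\rho=\rho^0$. Set $\theta_l(r)=r$ for the phase $l$ present at radius $r$, and define the other function by $\theta_1-\theta_2=f$. Both derivatives are then $1+O(\tau)$. The definitions match at $r_\pm$. They also match at each stable radius, since $f$ vanishes there. This proves (14).

**Step 3: The candidate minimizes $L$.** Put $\varphi_l(x)=\int_0^{|x|}(s-\theta_l(s))\,ds$. The function $|x|^2/2-\varphi_l$ has gradient $\Theta_l$. By (14), it remains convex after subtracting $|x|^2/6$. Its tangent-plane inequality reads
$$
\tfrac12|y-\Theta_l(x)|^2\ge\tfrac12|x-\Theta_l(x)|^2+\varphi_l(y)-\varphi_l(x)+\tfrac16|y-x|^2\qquad(x,y\in\Omega).
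$$
Take any $\rho\in\mathcal A$, radial or not, and let $U_l$ be the optimal map from $\rho_l^0$ to $\rho_l$. Substitute $y=U_l(\Theta_l(x))$ and integrate against $\hat\rho_l$:
$$
\tfrac12W_2^2(\rho_l,\rho_l^0)\ge\tfrac12W_2^2(\hat\rho_l,\rho_l^0)+\int\varphi_l(\rho_l-\hat\rho_l)+\tfrac16W_2^2(\rho_l,\hat\rho_l).
$$
By (14), $V+(\varphi_1-\varphi_2)/\tau$ differs from $\psi$ by a constant. Also $\psi\,(\rho_1-\hat\rho_1)\ge0$, by the sign of $\psi$ and because $\hat\rho=\rho^0$ on its support. Summing over $l$ therefore gives
$$
L(\rho)\ge L(\hat\rho)+\frac1{6\tau}W_2^2(\rho_1,\hat\rho_1).\tag{15}
$$

**Step 4: Conclusion.** Since $\hat\rho$ is radial, $J(\bar\rho)\le J(\hat\rho)$. By (13), $L(\bar\rho)\le L(\hat\rho)$, and (15) forces $\bar\rho=\hat\rho$. Now (13) and (15) give, for every $\rho\in\mathcal A$,
$$
J(\rho)-J(\hat\rho)\ge\Big(\frac1{6\tau}-\Lambda\Big)W_2^2(\rho_1,\hat\rho_1).
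$$
For small $\tau$, the pair $\hat\rho$ is thus the unique minimizer of $J$ on $\mathcal A$.

It remains to show that there is at least one zone. Otherwise $\bar\rho=\hat\rho=\rho^0$, so $V=K*(\rho_2^0-\rho_1^0)$. This function is real analytic and tends to $0$ at infinity. It is not identically zero, because $K$ has positive Fourier transform. Hence $V'$ has a strict constant sign on some interval $(0,\delta)$. Every second radius $a_n<\delta$ is then unstable, a contradiction.

So a zone exists, and on it $\rho_1^1=\frac12+O(\tau)$. ∎
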